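# The largest stochastic resonance gain of coupled bistable units under arbitrarily weak driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collective response of $N$ globally coupled noisy bistable units to a slow rectangular force of amplitude $A$, without truncating the dynamics. For large arrays we obtain the stochastic resonance gain exactly. It has a positive limit if the deep free-energy barrier exceeds twice the shallow one, and it is exponentially small under the opposite inequality. We then optimize over the noise strength and the array size. For every coupling $\theta\ge0.1$, the optimal slow-driving gain tends, as $A\to0$, to $\eta_c(\theta)g_*>1$. Here
$$g_*=27\Big(1+\sqrt3+\sqrt{3+2\sqrt3}\Big)^2\approx751,$$
and $\eta_c$ is an explicit quadrature that tends to one at strong coupling. The number of units that is necessary and sufficient for a gain above unity is of order $A^{-4/3}$. We also find a window of periods in which a sampled phase locks to the force.

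## I. Introduction

The gain in stochastic resonance (SR) is the signal-to-noise ratio of the output divided by that of the input. Within linear response it is at most one [1]. A single bistable unit can exceed this value under sufficiently strong rectangular driving [2], as a two-state theory explains [3]. Much larger gains occur in finite arrays of the Desai–Zwanzig type [4,5].

Morillo, Gómez-Ordóñez and Casado [6] asked whether these effects survive under weak driving. Their simulations, with $N=10$ and $A=0.1$, showed gains above unity, phase frequency synchronization and an optimal coupling. Later simulations found nonlinear response at $A=0.05$ [7]. Analytical accounts rest on cumulant closures or effective potentials [8,9]. There are rigorous results on critical fluctuations and metastability in the undriven array [10,11], but we know of none on the gain beyond linear response.

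Here we ask whether the effect persists for arbitrarily weak forces, how large the gain can then be, and how many units are needed. We answer the three questions for slow driving, starting from the full Langevin equations.

Several ideas come from earlier work. Amplification of the mean response near the critical point is known [12]. A factor of two between barriers governs giant diffusion and giant Fano factors in two-state models, where its effect on signal transmission has been noted [13]. Comparing barriers with the logarithm of the period is Freidlin's approach to SR [14]. We derive variance inequalities with an auxiliary Gaussian field, following Bauerschmidt and Bodineau [15].

Section II defines the model. Section III states the results and Sec. IV proves them. Section V compares them with the approximate theories, and Sec. VI concludes.

## II. Model and definitions

The units obey
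$$\dot x_i=x_i-x_i^3+\theta(S-x_i)+\sqrt{2D}\,\xi_i(t)+F(t),\qquad S=\frac1N\sum_i x_i .\tag{1}$$
Here $\theta>0$, the $\xi_i$ are independent standard white noises, and $F(t)=(-1)^{\lfloor t/\tau\rfloor}A$. The period is $T=2\tau$ and the frequency is $\Omega=\pi/\tau$. We write $\beta=N/D$.

In the periodic state, let $S_1$ and $F_1$ be the Fourier coefficients of $\langle S(t)\rangle$ and $F(t)$ at frequency $\Omega$. The gain used in [6] is
$$G=\frac{|S_1|^2}{|F_1|^2}\,\frac{2}{\beta\Sigma},\qquad \Sigma=\lim_{t\to\infty}\frac1t\operatorname{Var}\int_0^te^{-i\Omega s}S(s)\,ds .\tag{2}$$
We denote its limit as $T\to\infty$ by $G_\infty(N,A,D)$.

**Free energy.** Let $V(x)=x^4/4+(\theta-1)x^2/2$, and let $\nu_h$ be the probability law proportional to $e^{-(V-hx)/D}$. Define
$$\Gamma(h)=D\ln\!\int e^{-(V-hx)/D}dx,\qquad M(h)=\Gamma'(h)=\nu_h(x),$$
$$Q(h)=h-\theta M(h),\qquad \Psi(h)=\frac{(h-A)^2}{2\theta}-\Gamma(h).$$
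Thus $\theta\Psi'=Q-A$.

We use the Griffiths–Hurst–Sherman (GHS) inequality in the following form [16]: if $V$ is even and $V'$ is convex on $[0,\infty)$, then $M$ is concave on $[0,\infty)$. The odd function $Q$ is analytic and nonlinear, so it is strictly convex there.

It follows that $\Psi$ has exactly one positive critical point $h_3$, which is its nondegenerate global minimum. We set $m=M(h_3)$ and $\chi=dm/dA=M'(h_3)/Q'(h_3)$. There may also be a local minimum $h_1$ and a local maximum $h_2$, with $h_1<h_2<0$. The shallow and deep barriers are then
$$b=\Psi(h_2)-\Psi(h_1),\qquad B=\Psi(h_2)-\Psi(h_3).$$
If there is only one well, we put $b=0$ and $B=\infty$.

**The intrawell gain.** For a given field $h$, the equation $D\varphi''-(V'-h)\varphi'=-(x-M(h))$ is solved by
$$\varphi'(x)=\frac1D\,e^{(V(x)-hx)/D}\int_x^\infty (y-M(h))\,e^{-(V(y)-hy)/D}dy .\tag{3}$$
This function is positive, smooth in $(x,h,D)$, and $O(x^{-2})$ at infinity, locally uniformly in the parameters. Integration by parts gives
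$$\nu_h(\varphi')=M'(h),\qquad \operatorname{Cov}_{\nu_h}(x,\varphi)=D\,\nu_h(\varphi'^2).\tag{4}$$
Taking $h=h_3$, we define
$$\eta=\frac{\nu_h(\varphi')^2}{\nu_h(\varphi'^2)}<1,\qquad G_0=\eta\Big(\frac{m}{A\chi}\Big)^2 .\tag{5}$$

**The critical point.** Write $Q(h)=-ah+qh^3+O(h^5)$. The moments $u_k=\nu_0(x^k)$ satisfy $u_{k+4}+(\theta-1)u_{k+2}=(k+1)Du_k$. Hence
$$a=\theta u_2/D-1=(u_2-u_4)/D .$$
The ratio $u_4/u_2$ tends to $\max(1-\theta,0)$ as $D\to0$ and diverges as $D\to\infty$, so $a$ has a zero.

At any zero, $u_2=u_4=D/\theta$ and $u_6=(3D+1-\theta)u_2$. The inequalities $u_2^2<u_4$ and $u_4^2<u_2u_6$ give the known bounds $\theta/3<D<\theta$ (see [10,17]). The same moments give
$$\frac{da}{dD}=-\frac{3D-\theta+1-D/\theta}{4D^2}<0,\qquad q=\frac{3D-\theta}{6\theta D^2}>0 .\tag{6}$$
The zero is therefore unique. We call it $D_c$, and $a>0$ exactly when $D<D_c$. Let $q_c$ and $\eta_c(\theta)$ be the values of $q$ and $\eta$ at $D=D_c$, $h=0$.

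## III. Analytical results

Throughout, $\theta$ is fixed.

**Theorem 1 (large arrays).** Fix $A,D>0$. Let $N\to\infty$ with $T=e^{\beta\kappa+o(N)}$ and $\kappa>2b$. Then
$$G\to G_0\quad\text{if }B>2b,\qquad G=e^{-\beta(2b-B)+o(N)}\quad\text{if }B<2b .$$
The same statements hold for $G_\infty$.

For real $r$, let $z(r)$ be the positive root of $z^3-rz=1$. Define $r_*\approx5.163$ by $(1+2z(r_*)^3)^2=g_*$.

**Theorem 2 (arbitrarily weak forces).** Fix any $\bar D>D_c$ and let $A\to0$.

(i) Suppose that $NA^{4/3}\to\infty$, and choose $D$ near $D_c$ so that $a(D)=r\,q_c^{1/3}A^{2/3}$, with $r$ fixed. Then
$$G_\infty\to\begin{cases}\eta_c\,(1+2z(r)^3)^2,& r<r_*,\\ 0,& r>r_*.\end{cases}$$
If $r<r_*$ and also $NA^{4/3}=o(\ln A^{-1})$, the same limit holds for $G$ at $T=A^{-5}$.

(ii) For arbitrary choices of $N\ge1$ and $D\in(0,\bar D]$, we have $\limsup G_\infty\le\max(1,\eta_cg_*)$.

(iii) If $NA^{4/3}\to0$ and $D\in(0,\bar D]$, then $\limsup G_\infty\le1$.

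The factor $\eta_c$ is easy to bound. At $h=0$, the substitution $y^2=x^2+2w$ turns (3) into
$$\varphi'(x)=\frac1D\int_0^\infty e^{-[w^2+(x^2+\theta-1)w]/D}dw .$$
Thus $\varphi'\le\sqrt{\pi/D}\,e^{(1-\theta)^2/(4D)}$, and also $\varphi'\le1/(\theta-1)$ if $\theta>1$. At $D_c$ we have $\nu_0(\varphi')=1/\theta$, so $\eta_c\ge1/(\theta\sup\varphi')$. Using $D_c>\theta/3$,
$$\eta_c\ge\max\Big\{(3\pi\theta)^{-1/2}e^{-3(1-\theta)^2/(4\theta)},\ 1-\frac1\theta\Big\}.\tag{7}$$
The first expression is unimodal in $\theta$. Evaluating it at $0.1$ and $2$, and using the second for $\theta\ge2$, gives $\eta_cg_*>1.7$ for all $\theta\ge0.1$. For these couplings, (i) and (ii) yield
$$\boxed{\ \lim_{A\to0}\ \sup_{N\ge1,\ 0<D\le\bar D}G_\infty=\eta_c(\theta)\,g_*\ }\tag{8}$$
At $\theta=0.5$, the best coupling in [6], this limit exceeds $237$. It tends to $g_*$ as $\theta\to\infty$.

Now fix a target gain $g\in(1,\eta_cg_*)$. Parts (i) and (iii) hold along arbitrary sequences. Hence, for small $A$, the smallest array that reaches $g$ has a size between two positive constant multiples of $A^{-4/3}$.

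For synchronization, suppose that $\Psi$ has two wells. We read the sign of $S-M(h_2)F/A$, which locates $S$ relative to the instantaneous barrier top. We take $J$ equally spaced readings per half-period, the last just before the force switches. The spacing $\tau/J$ is of order $e^{\beta b+o(N)}$ and is at least the mixing time $t_0$ of Lemma 2. Lemma 4 shows that these requirements are compatible.

The phase advances by $\pi$ at each change of reading. Let $\overline\Omega_{\rm ph}$ and $\overline D_{\rm ph}$ be the long-time growth rates of its mean and variance.

**Theorem 3 (synchronization).** Fix $A,D$ with $b>0$. Let $N\to\infty$ with $T=e^{\beta\kappa+o(N)}$. If $b<\kappa<B$, then
$$|\overline\Omega_{\rm ph}/\Omega-1|+\overline D_{\rm ph}/\Omega\le e^{-\beta(B-\kappa)+o(N)} .$$
If $\kappa>B$, then $\overline\Omega_{\rm ph}/\Omega\to\infty$.

In particular, the gain $G_0$ and frequency locking occur together when $2b<\kappa<B$. Taking $r$ slightly below $r_*$ gives such a window, with nearly optimal gain, for every sufficiently small $A$.

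## IV. Derivation of the results

The letters $c$ and $C$ denote positive constants that do not vary along the sequence of parameters under consideration.

### A. Equilibrium identities

Let $L$ be the generator of (1) with $F\equiv A$. It is reversible for the Gibbs law
$$\mu\propto\exp\Big[-\sum_iV(x_i)/D+\beta\theta S^2/2+\beta AS\Big].$$
Its spectral gap $\lambda$ is positive, because the potential is a bounded perturbation of a uniformly convex one [18]. Unless stated otherwise, $E$ denotes equilibrium averages. Put
$$m_N=ES,\qquad \|f\|_*^2=\sup_g\frac{\operatorname{Cov}(f,g)^2}{N\,E|\nabla g|^2},\qquad H=\|S\|_*^2 .$$
The variational formula for $(-L)^{-1}$ gives
$$\int_0^\infty\operatorname{Cov}(S(0),S(t))\,dt=\beta H,\qquad \|Lg\|_*^2=\frac{D^2}{N}E|\nabla g|^2 .\tag{9}$$

Introduce the random field $h=\theta S+A+\sqrt{\theta/\beta}\,\zeta$, where $\zeta$ is an independent standard Gaussian. Expanding the square shows that $h$ has density proportional to $e^{-\beta\Psi}$. Given $h$, the $x_i$ are independent with law $\nu_h$. We also have
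$$EQ(h)=A,\qquad \operatorname{Var}h=\theta^2\operatorname{Var}S+\theta/\beta,\qquad \theta^2ES^2\le Eh^2 .\tag{10}$$

**Lemma 1.** Let $y$ have a density equal to an even function times $e^{sy}$, with $s\ge0$. For odd $u$,
$$Eu(y)=E[u(|y|)\tanh(s|y|)].\tag{11}$$
Moreover:

(a) $0\le Ey\le sEy^2$.

(b) $Ey\,Ev(y)\le E[yv(y)]$ if $v$ is even and increasing on $[0,\infty)$.

(c) $u(Ey)\le Eu(y)$ if $u$ is odd and convex on $[0,\infty)$.

*Proof.* Conditioning on $|y|$ gives (11) and (a). Part (b) says that two increasing functions of $|y|$ are positively correlated. For (c), use $u(t|y|)\le t\,u(|y|)$ for $0\le t\le1$, and then Jensen's inequality. ∎

The lemma applies to $S$, to $h$, and to $x$ under $\nu_h$ with $h\ge0$.

### B. From the periodic state to equilibrium

**Lemma 2.** Let $t_0=4+(10\beta+\ln\tau)/\lambda$, and suppose that $\tau\ge\max(8,2t_0)$. Then, uniformly for bounded $A$ and $D$,
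$$\frac{AS_1}{F_1}=m_N+O\Big(\frac{t_0}{\tau}\Big),\qquad \sqrt\Sigma=\sqrt{2\beta H}\,\Big[1+O\Big(\frac{t_0}\tau\Big)\Big]+O\Big(\frac{t_0}{\sqrt\tau}\Big).$$

*Proof.* We first bound the mixing time by the coupling method of [19]. Run two copies $x,y$ of the $L$-dynamics with the same noise. Since $(x^3-y^3)(x-y)\ge(x-y)^4/4$ for real numbers, the quantity $w=|x-y|^2/N$ obeys $\dot w\le2w-w^2/2$. Thus $w(1)<5$ for all initial points.

After time $1$, add to one copy a drift of norm $2\sqrt{5N}$ directed at the other. The copies meet by time $2$, and the Girsanov density has second moment at most $e^{10\beta}$. With $P_t=e^{tL}$, this gives $(P_2f(y))^2\le e^{10\beta}P_2f^2(x)$. Integration over $x$ gives $\|P_2\|_{L^2\to L^\infty}^2\le e^{10\beta}$. By reversibility, the transition density relative to $\mu$ satisfies
$$|p_t(x,y)-1|\le e^{10\beta-\lambda(t-4)}\le1/\tau\qquad(t\ge t_0).\tag{12}$$

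For the driven system, put $Z_t=(-1)^{\lfloor t/\tau\rfloor}x(t)$. This process follows $L$ and is reflected through the origin at multiples of $\tau$. By (12) it has a unique periodic state. In that state $\langle S^2\rangle\le C$, by Itô's formula for $|x|^2/N$. The mean of $S(Z_t)$ is therefore bounded, and it equals $m_N+O(1/\tau)$ on $[t_0,\tau)$. This proves the first claim.

Since $\Omega\tau=\pi$, the integral in (2) is, up to a deterministic term, a sum of the stationary sequence
$$Y_k=\int_0^\tau e^{-i\Omega t}[S(Z_{k\tau+t})-m_N]\,dt=Y_k'+Y_k'' .$$
Here $Y'_k$ is the part with $t\le t_0$.

Consecutive terms of either sequence, $Y'$ or $Y''$, are separated by at least $t_0$ time units of $L$-dynamics. By (12), the maximal correlation across such an interval is at most $3/\tau$. By the Markov property, the correlation at lag $j$ is at most $(3/\tau)^j$. For each sequence, the asymptotic variance per term is thus the variance of one term times $1+O(1/\tau)$.

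We have $\operatorname{Var}Y_0'\le Ct_0^2$. By (12), $\operatorname{Var}Y_0''$ equals its equilibrium value up to a factor $1+O(1/\tau)$. Let $\omega$ be the spectral measure of $S-m_N$ for $-L$, and put $\tau'=\tau-t_0$. The equilibrium value is
$$2\operatorname{Re}\int_{[\lambda,\infty)}\Big[\frac{\tau'}{u+i\Omega}-\frac{1-e^{-(u+i\Omega)\tau'}}{(u+i\Omega)^2}\Big]\omega(du)=2\beta H\tau\,[1+O(t_0/\tau)].$$
Here we used (9) and $1/\lambda\le t_0$. The triangle inequality for standard deviations completes the proof. ∎

Letting $\tau\to\infty$ gives the exact formula
$$G_\infty=\frac{1}{H}\Big(\frac{m_N}{\beta A}\Big)^2 .\tag{13}$$
The test function $g=S$ gives $H\ge(\operatorname{Var}S)^2$, and Lemma 1(a) gives $m_N\le\beta A\,ES^2$. Consequently
$$G_\infty\le\Big(\frac{m_N}{\beta A\operatorname{Var}S}\Big)^2\le\big(1-\beta^2A^2ES^2\big)^{-2},\tag{14}$$
where the last inequality requires $\beta^2A^2ES^2<1$.

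### C. Interwell and intrawell fluctuations

Consider a sequence of parameters, with a scale $\ell$ such that $n=\beta\ell^4\to\infty$, of one of two types:

- **(F)** $\ell=1$, and $A,D$ converge. We allow $D\to0$ if also $A\to0$.
- **(C)** $\ell\to0$ and $D\to D_c$, while $a/\ell^2$ and $A/\ell^3$ converge.

The variable $z=h/\ell$ has density $\rho\propto e^{-nW_N}$, where $W_N(z)=\ell^{-4}[\Psi(\ell z)-\min\Psi]$. The functions $W_N$ converge locally uniformly to a limit $W$, and so do their derivatives unless $D\to0$. In case (C), $W$ is a quartic polynomial.

In both cases $zW_N'(z)\ge cz^2$ for large $|z|$, uniformly along the sequence. In case (C) this follows from the convexity of $Q$. In case (F), the identity $\nu_h(V')=h$ and Lemma 1(c) give $M^3-M\le h$ for $h\ge0$, which suffices. Laplace estimates therefore apply. In this subsection, $b$, $B$ and the $z_j$ denote the barriers and extrema of $W$.

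**Lemma 3.** If $W$ has two wells, then $G_\infty\le e^{-n(2b-B)+o(n)}$.

*Proof.* Let $k(h)$ rise linearly from $0$ to $1$ on $|h/\ell-z_2|\le\delta$ and be constant on either side. Take $g(x)=E[k(h)\mid x]$. Then
$$\operatorname{Cov}(S,g)=\operatorname{Cov}(M(h),k(h)),\qquad NE|\nabla g|^2\le\theta^2Ek'(h)^2 .$$
With an independent copy $\tilde h$, the covariance equals $\frac12E[(M(h)-M(\tilde h))(k(h)-k(\tilde h))]$, and the integrand is nonnegative. Restrict $h/\ell$ to a neighborhood of $z_3>0$ and $\tilde h/\ell$ to a neighborhood of $z_1<0$. This bounds the covariance below by $\ell e^{-n(B-b)-o(n)}$.

Also $Ek'^2\le\ell^{-2}e^{-n(B-\epsilon)+o(n)}$, where $\epsilon\to0$ as $\delta\to0$. Hence $H\ge\ell^4e^{n(2b-B)-o(n)}$. Finally, $m_N/(\beta A)\le ES^2\le C\ell^2$ by (10), and (13) gives the claim. ∎

**Lemma 4.** Suppose that $A/\ell^3$ and $D$ have positive limits. Then $m_N/m\to1$ and $1/\lambda\le\ell^{-2}e^{nb+o(n)}$. With $\varphi$ taken at $h_3$,
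$$\Big|\beta Q'(h_3)\sqrt H-\nu_{h_3}(\varphi'^2)^{1/2}\Big|\le o(1)+e^{n(2b-B)/2+o(n)} .\tag{15}$$
In particular, $G_\infty/G_0\to1$ if $B>2b$.

*Proof.* **Reduction to one dimension.** The potential $V-hx$ is uniformly convex up to a bounded perturbation independent of $h$. The Holley–Stroock principle and tensorization [18] give
$$\operatorname{Var}(g\mid h)\le CE[|\nabla g|^2\mid h].\tag{16}$$
In particular, $M'$ and the fourth central moment of $\nu_h$ are bounded. For $\hat g(h)=E[g\mid h]$ we have $\hat g'=\beta\operatorname{Cov}(g,S\mid h)$. Thus
$$E\,\hat g'(h)^2\le CN\,E|\nabla g|^2 .\tag{17}$$

**One-dimensional estimates.** In this proof, write $z_3$ also for the exact minimizer $h_3/\ell$. The function $W_N'$ is convex on $[0,\infty)$ and $W_N'(0)\le-c$. Therefore
$$(z-z_3)W_N'(z)\ge c(z-z_3)^2\qquad(z\ge0).\tag{18}$$
The half-line $z<0$ has exponentially small weight, so $E|z-z_3|^j\le C_jn^{-j/2}$. This gives $|m_N-m|\le C\ell n^{-1/2}=o(m)$.

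For a weight $w\ge0$, let $I_w(z)$ be the integral of $w\rho$ over the half-line that starts at $z$ and points away from $z_3$. For $w=|z-z_3|$, the Cauchy–Schwarz inequality gives
$$E(k(z)-k(z_3))^2\le\int k'^2I_w\,dz .$$
Here $I_w/\rho\le e^{nb+o(n)}$ uniformly. On bounded sets this holds because $W$ drops by at most $b$ as one moves away from $z_3$. In the tails it follows from $w\le C|W_N'|$. Together with (16) and (17), this proves the bound on $\lambda$.

Now take $w=(1+|z|)[(z-z_3)^2+1/n]$. Split $I_w=I_++I_-$ according to the sign of the integration variable. For $z<0$ we have $I_+=0$. For $z\ge0$, (18) gives $I_+\le Cn^{-1/2}w\rho$. Hence $\int I_+^2/\rho\le Cn^{-3}$.

Laplace's bound gives $\int I_-^2/\rho\le e^{n\gamma+o(n)}$, where
$$\gamma=\sup\{W(z)-2W(z'):\ z\le z_3,\ z'\le\min(z,0)\}.$$
Pairs with $W(z)\le W(z')$ contribute at most $-\inf_{z'\le0}W(z')<0$. Every other pair has $z>z_1$ and $z'<z_2$, so that $W(z)\le B$ and $W(z')\ge B-b$. We conclude that
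$$\int I_w^2/\rho\le Cn^{-3}+e^{n(2b-B)+o(n)} .\tag{19}$$

**An approximate Poisson equation.** A bar denotes the average over the $N$ units. Since $h_3=\theta m+A$, direct calculation gives
$$Q'(h_3)(S-m)=-L\bar\varphi+\theta\mathcal R,\qquad \mathcal R=(S-m)\big(\overline{\varphi'}-M'(h_3)\big).\tag{20}$$
By (9), $\beta^2\|L\bar\varphi\|_*^2=E\varphi'(x_1)^2=\nu_{h_3}(\varphi'^2)+o(1)$. It remains to bound $\|\mathcal R\|_*$.

Keeping $\varphi$ fixed, let $P(h)=\nu_h(\varphi')$. Then $P(h_3)=M'(h_3)$, and $P'(h)=\operatorname{Cov}_{\nu_h}(x,\varphi')/D$ is bounded. This derivative is smooth in $(h,h_3,D)$ and vanishes at $h=h_3=0$ by parity. Thus $|P'(h)|\le C(\ell+|h|)$ in both cases (F) and (C).

Conditional independence now gives
$$\|\overline{\varphi'}-M'(h_3)\|_4\le C(N^{-1/2}+\ell^2n^{-1/2})\le CN^{-1/2},\qquad \|S-m\|_4\to0 .$$
Hence $\|\mathcal R\|_2=o(N^{-1/2})$. It also gives
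$$\hat{\mathcal R}(h)=(M(h)-m)(P(h)-P(h_3))+P'(h)/\beta,$$
so that $|\hat{\mathcal R}-E\mathcal R|\le C\ell^3w(z)$.

Decompose $\operatorname{Cov}(\mathcal R,g)=E\operatorname{Cov}(\mathcal R,g\mid h)+\operatorname{Cov}(\hat{\mathcal R},\hat g)$. Equation (16) controls the first term. The second is at most $C\ell^4\int|\hat g'(\ell z)|I_w(z)\,dz$ in absolute value. Using (17),
$$\|\mathcal R\|_*\le CN^{-1/2}\|\mathcal R\|_2+C\ell^4\Big(\int I_w^2/\rho\Big)^{1/2}.$$
Multiply by $\beta$ and insert (19) and $\beta\ell^4=n$. Together with (20), this proves (15). ∎

### D. Proofs of Theorems 1 and 3

For $G_\infty$, Theorem 1 follows from (13) and Lemmas 3 and 4 with $\ell=1$. Lemma 4 also gives $t_0\le e^{\beta b+o(N)}$. If $\kappa>2b$, the error terms in Lemma 2 are therefore exponentially small. On the other hand, $m_N\to m>0$ and $\beta H\ge\beta(\operatorname{Var}S)^2\ge c/N$. Thus $G/G_\infty\to1$. ∎

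For Theorem 3, call a reading wrong if its sign differs from that of the force. Its equilibrium probability is
$$p=\mu(S<M(h_2))=e^{-\beta(B-b)+o(N)} .$$
For the upper bound, $S<M(h_2)$ and $\zeta<0$ together imply $h<h_2$. For the lower bound, condition on $h$ near $h_1$.

By (12), each reading is wrong with conditional probability $p[1+O(1/\tau)]$, given the earlier readings. Let $w_k$ count the wrong readings, and $C_k$ the changes of reading, in half-period $k$. Then
$$|C_k-1|\le2w_k+w_{k-1},\qquad \overline\Omega_{\rm ph}=\Omega\langle C_k\rangle,\qquad Jp=e^{\beta(\kappa-B)+o(N)} .$$
If $\kappa<B$, it follows that $\langle|C_k-1|\rangle\le\langle(C_k-1)^2\rangle\le CJp$. The correlation of the $C_k$ at lag $j\ge2$ is at most $(3/\tau)^{j-1}$, as in Lemma 2. Hence $\overline D_{\rm ph}\le C\Omega Jp$. If $\kappa>B$, then $\langle C_k\rangle\ge(J-1)p/2\to\infty$. ∎

### E. The constant $g_*$ and Theorem 2(i)

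Take $\ell=(A/q_c)^{1/3}$. We are in case (C), with $W'\propto z^3-rz-1$. Moreover $\eta\to\eta_c$ and, with $z=z(r)$,
$$\frac m{A\chi}=(1+o(1))\frac{h_3Q'(h_3)}A\to3z^3-rz=1+2z^3 .$$

It remains to locate the threshold $B=2b$. For $r>0$, rescaling turns $W$ into a multiple of
$$U_\alpha(x)=x^4/4-x^2/2-\alpha x,\qquad \alpha=r^{-3/2},$$
up to a constant. When there are two wells, the critical points $x_1<x_2<x_3$ of $U_\alpha$ sum to zero. Its barriers therefore satisfy
$$\frac{d(2b-B)}{d\alpha}=2x_1-x_2-x_3=3x_1<-1 .\tag{21}$$
So there is exactly one threshold, and $B>2b$ for $r$ below it.

Write $z_2-z_1=u$ and $z_3-z_2=su$. Integrating the cubic between its roots gives $B/b=s^3(s+2)/(1+2s)$. Thus $B=2b$ is equivalent to $(s^2+s+1)^2=3(s+1)^2$, whose positive root is
$$s=\tfrac12\Big(\sqrt3-1+\sqrt{2\sqrt3}\Big).$$
We have $z_1=-(2+s)u/3$, $z_2=(1-s)u/3$ and $z_1z_2z_3=1$. Therefore
$$1+2z_3^3=\frac{(z_3-z_1)(z_3-z_2)}{z_1z_2}=\frac{9s(s+1)}{(s+2)(s-1)}=9+3\sqrt3\Big(1+\sqrt{3+2\sqrt3}\Big).$$
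The right side is $\sqrt{g_*}\approx27.407$. The threshold is thus $r_*$, and $\alpha_*=r_*^{-3/2}$ lies in $(0.085,0.086)$. Lemmas 3 and 4 give the two limits in (i).

If $r<r_*$ and $n=o(\ln A^{-1})$, then at $T=A^{-5}$ we have $t_0\le A^{-2-o(1)}$, $\beta H\asymp1/n$ and $m_N\asymp A^{1/3}$. The errors in Lemma 2 are then negligible. ∎

### F. Theorem 2(ii) and (iii)

We must exclude larger gains at intermediate array sizes. This requires a bound for one quartic degree of freedom.

**Lemma 5.** Let $x$ have density $\varrho\propto e^{-U_\alpha/d}$, with $0<\alpha\le\alpha_*$ and $d>0$. Put $H_1=\sup_k\operatorname{Cov}(x,k(x))^2/Ek'(x)^2$. Then
$$(d\,Ex/\alpha)^2\le712\,H_1<g_*H_1 .$$

*Proof.* At $\alpha=0$ we have $Ex^4-Ex^2=d$, and hence $Ex^2\le\frac12+\sqrt{\frac14+d}$. The GHS inequality then gives, for $\alpha>0$,
$$\frac{Ex}\alpha\le\frac{1/2+\sqrt{1/4+d}}d .\tag{22}$$

Suppose first that $d\ge0.1$. We have $H_1\ge(\operatorname{Var}x)^2$, and the Cramér–Rao inequality gives $\operatorname{Var}x\ge d/E(3x^2-1)$. Lemma 1(b), the identity $E(x^3-x)=\alpha$ and (22) yield
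$$\frac{d\,Ex}{\alpha\sqrt{H_1}}\le\frac{E(3x^3-x)}\alpha=3+\frac{2Ex}\alpha<25 .$$

Now let $d<0.1$. The signs of $U_\alpha'$ show that $x_1\in(-1,-0.95)$, $x_2\in(-0.09,0)$ and $x_3\in(1,1.05)$. Write $U_j=U_\alpha(x_j)$. Integration by parts gives
$$H_1=\int\Lambda^2/\varrho,\qquad \Lambda(x)=\int_{-\infty}^x(Ex-y)\varrho(y)\,dy .$$
Let $\mathcal Z=\int e^{-U_\alpha/d}$. We use three elementary estimates.

- For $x\ge0$, $U_\alpha-U_3=\frac14(x-x_3)^2(x^2+2xx_3+3x_3^2-2)\ge\frac14(x-x_3)^2$. The positive half-line carries at least half of the weight, so $\mathcal Z\le4\sqrt{\pi d}\,e^{-U_3/d}$.
- On $[x_1,x_1+\sqrt d]$ we have $y<-0.63$ and $U_\alpha(y)\le U_1+(y-x_1)^2$. Hence $\Lambda\ge0.42\sqrt d\,e^{-U_1/d}/\mathcal Z$ on $[x_2-\sqrt d,x_2]$.
- Since $U_\alpha''\ge-1$, the integral of $e^{U_\alpha/d}$ over the last interval is at least $\frac56\sqrt d\,e^{U_2/d}$.

Together they give $H_1\ge(d/50)\,e^{(2b-B)/d}$, where $b$ and $B$ are the barriers of $U_\alpha$.

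Put $v=\max(\alpha,d)$. Lemma 1(c) gives $Ex\le x_3$, and with (22) this gives $Ex/\alpha\le1.1/v$. By (21), $2b-B\ge\alpha_*-\alpha$. Hence $ve^{(2b-B)/d}\ge v+\alpha_*-\alpha\ge\alpha_*$. It follows that
$$\frac{(d\,Ex/\alpha)^2}{H_1}\le\frac{60.5}{v\,e^{(2b-B)/d}}\le\frac{60.5}{\alpha_*}<712 .\qquad∎$$

Take any sequence with $A\to0$. Passing to subsequences, we may assume that $D\to D_0\in[0,\bar D]$, and that each parameter combination used below has a finite or infinite limit.

If $\beta$ is bounded, then (14) gives $\limsup G_\infty\le1$. From now on, $\beta\to\infty$.

**Case 1: $D_0<D_c$.** The limit of $\Psi$ is a symmetric double well, so $B=b>0$. This includes $D_0=0$. There $\Gamma\to\sup_x(hx-V(x))$, the minima are at $\pm\theta$, and the barrier is $[1-\max(1-\theta,0)^2]/4$. Lemma 3 gives $G_\infty\to0$.

In the remaining cases, $N\to\infty$ and the limit of $\Psi$ has its only minimum at zero. For each $\delta>0$, the region $|h|>\delta$ contributes $O(e^{-cN})$ to every moment of $h$.

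The Cramér–Rao inequality gives $\operatorname{Var}h\ge\theta/(\beta EQ')$. By (10), this means $\beta\operatorname{Var}S\ge EM'/EQ'$. Concavity and (11) give $m_N\le M'(0)Eh$, and $EM'/M'(0)\to1$. Lemma 1(b) then yields
$$\frac{m_N}{\beta A\operatorname{Var}S}\le(1+o(1))\frac{E[hQ'(h)]}A .\tag{23}$$
By (11), the region $|h|>\delta$ contributes only $O(\beta Ae^{-cN})=o(A)$ to the mean of an odd function of linear growth. It is therefore enough to bound $hQ'$ on $[0,\delta]$.

**Case 2: $D_0>D_c$.** For any $\epsilon>0$ and small enough $\delta$, we have $hQ'\le(1+\epsilon)Q$ on $[0,\delta]$. Since $EQ=A$, (14) and (23) give $\limsup G_\infty\le1$.

**Case 3: $D_0=D_c$.** Let $r_0$ be the limit of $a/(q_c^{1/3}A^{2/3})$. Take for $\varphi$ the odd solution of (3) at $h=0$, $D=D_c$. Put $\sigma=1/(\theta^2\eta_c)$ and $K(h)=\nu_h(\varphi)$. Then $K$ is increasing, and (4) gives
$$K'(0)\to\sigma,\qquad M'(0)\to1/\theta,\qquad NE|\nabla\bar\varphi|^2\to\sigma .$$

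*(3a) Suppose that $r_0\le r_*$.* Conditioning on $h$, with an independent copy $\tilde h$,
$$\operatorname{Cov}(S,\bar\varphi)=\beta^{-1}EK'(h)+\tfrac12E[(M(h)-M(\tilde h))(K(h)-K(\tilde h))].$$
The same formula with $M$ in place of $K$ gives $\operatorname{Var}S$, which is at least $c/N$. All integrands are nonnegative, and the tails are exponentially small. Comparing the two formulas on $[-\delta,\delta]$ gives $\operatorname{Cov}(S,\bar\varphi)\ge(\theta\sigma-o(1))\operatorname{Var}S$. Hence
$$H\ge(1-o(1))(\operatorname{Var}S)^2/\eta_c .\tag{24}$$

The expansion of $Q$ gives $hQ'\le(3+\epsilon)Q+(2+\epsilon)ah$ on $[0,\delta]$. Lemma 1(c) gives $Q(Eh)\le A$, so $0\le Eh\le h_3$. The upper limit of (23) is therefore at most $3$ if $r_0\le0$. If $r_0>0$, it is at most
$$3+2r_0z(r_0)=1+2z(r_0)^3\le\sqrt{g_*}.$$
With (13) and (24), this gives $\limsup G_\infty\le\eta_cg_*$.

*(3b) Suppose that $r_0>r_*$ and $a\beta^{1/2}\to\infty$.* Take $\ell=\sqrt{a/q_c}$. Then $n\to\infty$, and $W$ is, up to a constant, a multiple of $U_\alpha$ with $0\le\alpha<\alpha_*$. Lemma 3 gives $G_\infty\to0$.

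*(3c) Suppose that $a\beta^{1/2}$ is bounded above and $A\beta^{3/4}\to0$.* The expansion and the convexity of $Q$ give
$$\Psi'(h)\operatorname{sign}h\ge c\min(|h|^3,|h|)\qquad\text{for }|h|\ge C\beta^{-1/4}.$$
Thus $Eh^2\le C\beta^{-1/2}$, and $\beta^2A^2ES^2\to0$ by (10). Equation (14) gives $\limsup G_\infty\le1$.

*(3d) The remaining possibility.* Here $r_0>r_*$, and both $a\beta^{1/2}$ and $A\beta^{3/4}$ have finite positive limits. Take $\ell=\sqrt{a/q_c}\asymp N^{-1/4}$. Then $h/\ell$ converges in law, with all moments, to the variable $x$ of Lemma 5. The parameters are $\alpha=r_0^{-3/2}$ and $d=\lim\theta/(\beta q_c\ell^4)$.

Fluctuations at fixed $h$ are $O(N^{-1/2})=o(\ell)$. Hence $\theta S/\ell$ and $\bar\varphi/(\sigma\ell)$ both differ from $h/\ell$ by $o(1)$ in $L^2$, and $\overline{\varphi'^2}\to\sigma$. Use the test functions $g=k(\bar\varphi/(\sigma\ell))$, with $k'$ smooth and compactly supported. Optimizing over $k$ gives
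$$H\ge(1-o(1))\frac{\ell^4H_1}{\theta^4\eta_c},\qquad\text{while}\qquad \frac{m_N}{\beta A}=(1+o(1))\frac{\ell^2}{\theta^2}\,\frac{d\,Ex}\alpha .$$
Equation (13) and Lemma 5 give $\limsup G_\infty\le712\,\eta_c$. This completes the proof of (ii).

For (iii), only Case 3 needs comment. There $A\beta^{3/4}\to0$. If $a\beta^{1/2}$ is bounded above, (3c) applies. Otherwise $r_0=\infty$ and (3b) applies. ∎

## V. Comparison with approximate theories

The two-state theory [3] keeps only the jumps between wells. With Arrhenius rates for the barriers $b$ and $B$, its slow-driving noise is of order $e^{\beta(2b-B)}$. This agrees with Theorem 1 when $B<2b$. When $B>2b$ it would predict an exponentially large gain, whereas the intrawell fluctuations hold the true gain at $G_0$.

The effective-potential model [9] moves $S$ in the free energy with unit mobility. Linearized in the deep well, it gives the gain $(m/A\chi)^2$. By Theorem 1, this underestimates the noise by exactly the factor $1/\eta$. An underestimate was also observed numerically in [9].

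Reference [9] attributes large gains to forces that are above threshold for the effective potential. For weak forces this is the range $r\le(27/4)^{1/3}$, where Theorem 2 gives at most $81\eta_c$. The true optimum is more than nine times larger. It occurs at a force of only $\alpha_*/\sqrt{4/27}\approx22\%$ of the effective threshold, so the optimal switching is noise induced.

The Gaussian closure [8] places the instability of the symmetric state at $D=\theta/3$, strictly below $D_c$. The optimum lies within $O(A^{2/3})$ of $D_c$. For weak forces, the closure's error in the critical point is therefore much larger than the window of high gain.

## VI. Concluding remarks

Gains above unity in the coupled array persist for arbitrarily weak forces. Under slow driving their optimal value is given by (8), and they require of order $A^{-4/3}$ units. No single unit, and no array of fixed size, retains such a gain as $A\to0$, even if the noise is retuned.

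The proof also establishes a nonmonotonic dependence on the coupling, of the kind seen in [6]. Tune $N$ and $D$ as in Theorem 2(i) for a coupling $\theta_0\ge0.1$, with $r$ just below $r_*$, and then change only the coupling. At $\theta_0$ the limiting gain exceeds one. For $\theta<D_c(\theta_0)$ it is at most one, by Case 2. For $\theta>3D_c(\theta_0)$ it is zero, by Case 1.

The results are asymptotic and do not compute the gain at $N=10$, $\Omega=0.01$. The upper bounds in Theorem 2 concern $G_\infty$ and are not claimed for every finite period. The phase in Theorem 3 is sampled, so unlike the jump count in [6] it ignores excursions between readings.

## References

[1] J. Casado-Pascual et al., Phys. Rev. E **67**, 036109 (2003).

[2] J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, Phys. Rev. E **68**, 061104 (2003).

[3] J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, Phys. Rev. Lett. **91**, 210601 (2003).

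[4] R. C. Desai and R. Zwanzig, J. Stat. Phys. **19**, 1 (1978).

[5] J. M. Casado, J. Gómez-Ordóñez and M. Morillo, Phys. Rev. E **73**, 011109 (2006); D. Cubero et al., Phys. Rev. E **75**, 062102 (2007).

[6] M. Morillo, J. Gómez-Ordóñez and J. M. Casado, Phys. Rev. E **78**, 021109 (2008), arXiv:0804.3890.

[7] J. Gómez-Ordóñez, J. M. Casado and M. Morillo, arXiv:0905.4470.

[8] A. Pikovsky, A. Zaikin and M. A. de la Casa, Phys. Rev. Lett. **88**, 050601 (2002).

[9] D. Cubero, Phys. Rev. E **77**, 021112 (2008).

[10] D. A. Dawson, J. Stat. Phys. **31**, 29 (1983).

[11] K. Bashiri and G. Menz, arXiv:1910.11828; P. Monmarché, arXiv:2510.16506.

[12] P. Jung, U. Behn, E. Pantazelou and F. Moss, Phys. Rev. A **46**, R1709 (1992); M. Morillo, J. Gómez-Ordóñez and J. M. Casado, Phys. Rev. E **52**, 316 (1995).

[13] B. Lindner and E. M. Nicola, Phys. Rev. Lett. **101**, 190603 (2008); R. Kullmann, G. Knoll, D. Bernardi and B. Lindner, Phys. Rev. E **105**, 014416 (2022).

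[14] M. I. Freidlin, Physica D **137**, 333 (2000).

[15] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[16] R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. **46**, 167 (1976).

[17] R. Kürsten and U. Behn, arXiv:1609.00641.

[18] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chaps. 4 and 5.

[19] M. Arnaudon, A. Thalmaier and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).
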